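# Majorana chains in the self-consistent ground state of a 2D non-topological optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work of Jiang, Qu and Zhang indicates that a line of lowered potential in a non-topological 2D Fermi superfluid with 1D spin-orbit coupling carries Majorana fermions (MFs) at its ends. The available analytic criteria for such chains take the pairing field as an input. We prove the effect for the true mean-field ground state, the global energy minimum over all complex, site-dependent pairing fields. The proof holds at weak attraction, for every transverse tunneling except one van Hove value, and for any fixed number of chains ending inside a lattice many coherence lengths wide. A chain is topological exactly when its depth lies in an explicit window, and its minigap is then a fixed fraction of the bulk pairing gap $\delta$. With at most one MF per end, the splitting is exponentially small. With two at one end, it is at least of order $|g|\delta^{3/2}$, where $g$ is the interaction, and long chains break time reversal spontaneously.

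---

Majorana fermions (MFs) at the ends of a 1D topological superfluid store quantum information nonlocally [1]. They can be produced by combining $s$-wave pairing, spin-orbit coupling (SOC) and a Zeeman field [2]. Fermi gases with 1D SOC [3] and single-site optical control [4] are both available, but an isolated atomic chain has no long-range pairing order. Jiang, Qu and Zhang [5] therefore proposed drawing the chain as a potential dip inside a trivial 2D superfluid. They found MFs in self-consistent calculations on an $81\times9$ lattice, and a similar calculation appears in Ref. [6]. Line defects in a topological host had been studied earlier [7].

However, the analytic theory of such chains assumes a given pairing field. This is true of subband winding numbers [8], of Green's function invariants for one or several embedded lines [9,10], and of recent sufficient conditions for inhomogeneous 1D wires [11]. In a cold gas the pairing field adjusts to the chain, and it can twist its phase and split the MFs [5,12]. Rigorous work on inhomogeneous BCS minimizers, such as Ref. [13], does not address zero modes. To our knowledge, it has not been proved that the ground state of an embedded chain is topological.

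In this Letter we give such a proof for the model of Ref. [5], with no ansatz for the pairing field. We determine the low-energy spectrum of every ground state at weak attraction. This yields both thresholds of the topological window, allows the chain ends to be placed anywhere in the bulk, and decides when self-consistency preserves exponential protection. Complete proofs are in the Supplemental Material.

*Model:* Consider an $L\times L$ periodic lattice with $N=L^2$ sites. The lattice constant and the tunneling along $x$ are set to 1. In the basis $(C_\uparrow,C_\downarrow,C_\downarrow^\dagger,-C_\uparrow^\dagger)$ the Bogoliubov–de Gennes Hamiltonian is

$$H(\Delta)=(K+\lambda\sigma_y-U)\tau_z+h\sigma_z+\mathrm{Re}\Delta\,\tau_x+\mathrm{Im}\Delta\,\tau_y .\tag{1}$$

Here $K=2(1-\cos k_x)+2t_y(1-\cos k_y)-\mu$, the SOC is $\lambda=2\alpha\sin k_x$, and $U_r\ge0$ is the depth of the dip at site $r$. For on-site attraction $g<0$, the mean-field energy is, up to a constant,

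$$F(\Delta)=\frac1{|g|}\sum_r|\Delta_r|^2-\frac14\mathrm{Tr}|H(\Delta)| .\tag{2}$$

A *ground state* is a global minimizer of $F$ on $\mathbb C^N$. Minimizers exist, and they solve the gap equation at every site.

The particle-hole operator $\Xi=\sigma_y\tau_y\mathcal K$, with $\mathcal K$ complex conjugation, anticommutes with $H$. An MF is a low-energy wave function with $\Xi\gamma=\gamma$. For real $\Delta$ there is also a time-reversal symmetry $\mathcal K$, and the chirality $\sigma_y\tau_y$ anticommutes with $H$.

Let $\xi_\pm=K\pm\lambda$, and let $\langle\cdot\rangle$ denote the momentum average. We parametrize the coupling by the zero-field gap $\delta$, and measure $\mu$ and $h$ in this unit:

$$\frac1{|g|}=\Big\langle\frac1{2\sqrt{\xi_+^2+\delta^2}}\Big\rangle,\qquad \mu=-m\delta,\qquad h=\beta\delta .\tag{3}$$

The fixed parameters obey

$$\alpha,\ t_y,\ m>0,\qquad 0\le\beta^2<1+m^2,\qquad 2t_y\ne\sqrt{1+\alpha^2}-1 .\tag{4}$$

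The condition on $\beta$ makes the host gapped and trivial. The last condition excludes a van Hove point at the Fermi level. Weak attraction means $\delta\to0$, with $|g|$ of order $1/\ln(1/\delta)$. The Fermi surface stays of finite size, and the coherence length is of order $1/\delta$.

*One topological chain:* Let $U=V=v\sqrt{t_y\delta}$ on a segment of one row, and $U=0$ elsewhere. Suppose that the segment and the rest of its row both have length at least $D$. For $h>\delta$ define

$$V_\pm=2\sqrt{t_y\left(|\mu|\pm\sqrt{h^2-\delta^2}\right)} .\tag{5}$$

**Theorem 1.** Fix the parameters (4) with $\beta>1$, and fix $v>0$ with $V\neq V_\pm$. There are constants $\varepsilon,c,C,D_0>0$ such that the following holds for every ground state, whenever $\delta$ is small enough and

$$D_0/\delta\le D\le L\le\delta^{-1-\varepsilon}.\tag{6}$$

- If $V_-<V<V_+$, exactly two levels $\pm E_s$ lie in $[-c\delta,c\delta]$. They are formed by one MF at each end, and $E_s\le C\delta e^{-c\delta D}$.
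- Otherwise no level lies in $[-c\delta,c\delta]$.

The required depth is of order $\sqrt{t_y\delta}$, so it is exponentially small in $1/|g|$. It is still far larger than the depth of order $\delta$ that the criterion for a decoupled chain would suggest. Condition (6) allows the number of coherence lengths in both directions to grow exponentially in $1/|g|$.

*Topological characterization:* We treat a single row and a group of nearby rows together. A *wire* consists of finitely many rows that share one $x$ interval. Their depths are $v_a\sqrt{t_y\delta}$ with $v_a>0$. Their offsets from a reference row are $\lfloor\eta_a\sqrt{t_y/\delta}\rfloor$ with distinct $\eta_a$. In the coordinate $Y=y\sqrt{\delta/t_y}$, the transverse motion is governed by

$$\mathfrak h=-\partial_Y^2-\sum_av_a\,\delta_{\rm D}(Y-\eta_a),$$

where $\delta_{\rm D}$ is the Dirac function. Let $-e_j<0$ be its eigenvalues and set

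$$\nu=\#\{j:\ (e_j-m)^2<\beta^2-1\}.\tag{7}$$

We always exclude equality in (7). For uniform pairing, $\nu$ is the familiar count of topological subbands [2,8]. A single row has $e_1=v^2/4$, which gives (5).

The proof that $\nu$ counts the MFs of the ground state has three steps.

1. For uniform pairing, an end inside the 2D bulk is reduced to a Toeplitz operator on the wire. An approximate factorization of its symbol gives exactly $\nu$ zero modes and a minigap of order $\delta$.
2. A determinant inequality bounds the energy that the Zeeman field and the wires can gain from *any* deformation of $\Delta$. The inequality remains valid in the presence of zero modes. Comparison with the superfluid stiffness shows that every ground state is close to uniform in mean square.
3. Mean-square closeness does not control $\Delta$ site by site. Because the Fermi surface is not nested, it nevertheless controls the low-energy spectrum.

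*Multiple topological chains:* Consider $n_w$ wires with counts $\nu_i$, and put $M=2\sum_i\nu_i$. Let $D$ be a lower bound on the wire lengths, on their complements in $L$, and on the distances between different wires. The positions are otherwise arbitrary.

**Theorem 2.** Fix the parameters (4), the number of wires, and their data $(v_a,\eta_a)$. There are constants $\varepsilon,c,C,D_0>0$ such that, for small $\delta$ and under (6), every ground state has the following properties.

**(a)** After a global phase rotation, there is a number $\rho$ with $|\rho-\delta|\le\delta^{6/5}$ and $\sum_r|\Delta_r-\rho|^2\le\delta^{1-6\varepsilon}$.

**(b)** Exactly $M$ levels lie in $[-c\delta,c\delta]$. Their largest modulus obeys $E_s\le C\delta(\delta^\varepsilon+e^{-c\delta D})$. Their span has an orthonormal basis of MFs, with $\nu_i$ of them concentrated at each end of wire $i$. Each has weight at most $Ce^{-c\delta d}$ farther than $d$ from the set of ends.

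**(c)** If all $\nu_i\le1$, then $E_s\le C\delta e^{-c\delta D}$.

**(d)** If some $\nu_i\ge2$, then $E_s\ge c|g|\delta^{3/2}$. If also $\delta D\ge\ln^2(1/\delta)$, no global phase makes $\Delta$ real.

Theorem 1 is the case of one row. Part (c) produces any fixed number of protected MF pairs without requiring weak transverse tunneling. Part (d) shows that closely spaced rows with $\nu\ge2$ lose this protection, and that lengthening them does not restore it. It proves, for embedded chains, the spontaneous phase twist reported in Refs. [5,12].

For two equal rows at scaled distance $\eta$, the binding energies solve $2\sqrt e=v(1\pm e^{-\eta\sqrt e})$. The parameters of Ref. [5] are not asymptotically weak, but they allow a comparison. Take $t_y=1$, $\mu=-1.555$, $h=1.4$ and $\delta=0.4$. Equation (5) gives $V_-\approx0.92$, against the reported threshold of about 1. At $V=1.45$ the second bound state enters the window (7) at a row distance of about 2.2. This agrees with the reported change from one to two MFs per end between distances 2 and 3.

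*Conclusion:* At weak attraction, shallow potential lines in a trivial 2D superfluid carry MFs in every mean-field ground state. Their number is given by (7), and the whole multiplet is exponentially protected exactly when no end carries more than one. The result concerns the functional (2), so it does not include quantum fluctuations. The constants are not optimized and do not certify a particular experimental parameter set. Lattices larger than (6) and 3D hosts are not covered.

**References**

[1] A. Y. Kitaev, Phys. Usp. **44**, 131 (2001).

[2] R. M. Lutchyn, J. D. Sau, and S. Das Sarma, Phys. Rev. Lett. **105**, 077001 (2010); Y. Oreg, G. Refael, and F. von Oppen, *ibid.* **105**, 177002 (2010).

[3] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012).

[4] W. S. Bakr *et al.*, Nature **462**, 74 (2009); C. Weitenberg *et al.*, *ibid.* **471**, 319 (2011).

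[5] L. Jiang, C. Qu, and C. Zhang, arXiv:1503.01810.

[6] *Majorana corner pairs in a two-dimensional s-wave cold atomic superfluid*, arXiv:2006.06905, Appendix A.

[7] M. Wimmer *et al.*, Phys. Rev. Lett. **105**, 046803 (2010).

[8] S. Tewari and J. D. Sau, Phys. Rev. Lett. **109**, 150408 (2012); S. Tewari *et al.*, Phys. Rev. B **86**, 024504 (2012).

[9] N. Sedlmayr, V. Kaladzhyan, and C. Bena, arXiv:2102.02214.

[10] H. MullineauxSanders and B. Braunecker, Phys. Rev. B **110**, L241409 (2024); arXiv:2612.27079.

[11] G.-J. Qiao, Z.-L. Zhang, K. Xu, and C. P. Sun, arXiv:2609.18138.

[12] Y. Li, D. Wang, and C. Wu, New J. Phys. **15**, 085002 (2013); D. Wang, Z. Huang, and C. Wu, Phys. Rev. B **89**, 174510 (2014).

[13] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); A. Deuchert, arXiv:1703.04616.

[14] A. Carbery, M. Christ, and J. Wright, J. Amer. Math. Soc. **12**, 981 (1999).

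[15] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).

[16] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[17] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994).

## Supplemental Material

We prove Theorem 2. Constants implied by $\lesssim$ depend only on the fixed data. We take $D_0$ large and then $\delta$ small. Put $\ell=\ln(1/\delta)$ and $\Lambda=\delta L\le\delta^{-\varepsilon}$.

The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert–Schmidt norms. For a function on the lattice, $\|w\|^2=\sum_r|w_r|^2$. The projection on site $r$ is $1_r$. The map $J$ multiplies by $\sqrt U$ and restricts to the wire sites, so $U=J^\dagger J$.

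For $\omega\ge0$ put

$$\Omega=\sqrt{\delta^2+\omega^2},\qquad R_\pm=(\xi_\pm^2+\Omega^2)^{-1/2}.$$

Let $R$ be the operator equal to $R_\pm$ on $\sigma_y=\pm1$. These weights vary by a bounded factor across a momentum cell of side $2\pi/L$. Their sums are therefore comparable to integrals.

### 1. The host

With $\tilde t=\sqrt{1+\alpha^2}$ and $k_0=\arctan\alpha$,

$$\xi_\pm=2+2t_y-\mu-2\tilde t\cos(k_x\pm k_0)-2t_y\cos k_y .$$

By (4), $\nabla\xi_\pm\neq0$ near the Fermi surface. Hence $\langle R_\pm\rangle\lesssim\ell$ and $\langle R_\pm^2\rangle\lesssim1/\Omega$.

For a real constant $\Delta=\rho$, the operator $\tau_zH$ commutes with the chirality. On the subspace $\sigma_y\tau_y=-1$ it acts as

$$A=K+(\lambda-i\rho)\sigma_y+h\sigma_z-U,$$

where $\sigma_z$ now stands for $\sigma_z\tau_z$. Thus $H$ is unitarily equivalent to $\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}$.

Let $|\rho-\delta|\le c_0\delta$ with $c_0$ small. Write $G=(H(\rho)-i\omega)^{-1}$. On $G$ and $A$, the subscript $h$ means $U=0$, and the subscript $0$ means $U=h=0$.

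**Lemma 1.** We have

$$\|R^{-1/2}G_hR^{-1/2}\|\lesssim1,\qquad\|JR^{1/2}\|^2\lesssim(\delta/\Omega)^{1/2},\tag{S1}$$

$$\|G_h(k)-G_0(k)\|\lesssim\delta R_+R_-,\qquad\langle R_+R_-\rangle\lesssim\ell\,\Omega^{-1/2}.\tag{S2}$$

If $O$ is translation invariant with $\|O(k)\|\lesssim R_++R_-$, as $G_h$ and $G_h^\dagger$ are, then

$$\|1_rOJ^\dagger\|_2^2\lesssim\frac{\delta^{1/2}\ell^3}{1+\omega^2},\qquad\|OJ^\dagger\|_2^2\lesssim\frac{\delta^{1/2}L}{\Omega}.\tag{S3}$$

*Proof.* We have $K\ge m\delta$, $\|A_h(k)\|\lesssim K+|\lambda|$, and

$$\det A_h(k)=K^2+\rho^2-h^2-\lambda^2+2i\lambda\rho .$$

If $|\lambda|/K$ is small, (4) makes the real part $\gtrsim K^2$. Otherwise the imaginary part has modulus $\gtrsim\delta(K+|\lambda|)$. So $\|A_h^{-1}\|\lesssim1/\delta$ and $\|G_h\|\lesssim1/\Omega$.

The identity

$$G_h=G_0-hG_0\sigma_zG_0+h^2G_0\sigma_zG_h\sigma_zG_0$$

now gives the first bound in (S1). Inserting that bound in the last term gives the first bound in (S2), because $\sigma_z$ exchanges the two $\sigma_y$ blocks.

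Next, $\max|\xi_\pm|=K+|\lambda|\gtrsim|k_x|+k_y^2$, so

$$R_+R_-\lesssim\frac{R_++R_-}{\Omega+|k_x|+k_y^2}.\tag{S4}$$

For small $k_y$ the zeros of $\xi_\pm$ in $k_x$ are simple, so $\langle R_\pm\rangle_{k_x}\lesssim\ell$. For the remaining $k_y$ we use $\langle R_\pm\rangle\lesssim\ell$. Integrating (S4) completes (S2).

The transverse density of states has inverse square-root edges. With $d_\pm=\min_{k_y\in\{0,\pi\}}|\xi_\pm|$, this gives

$$I_\pm(k_x):=\langle R_\pm\rangle_{k_y}\lesssim\frac{1+\ln(1+d_\pm/\Omega)}{(d_\pm+\Omega)^{1/2}}\lesssim\Omega^{-1/2}.$$

Since $U\lesssim\delta^{1/2}$ and the number of rows is fixed, (S1) follows. The zeros of $d_\pm$ are simple, so $\langle I_\pm^2\rangle_{k_x}\lesssim\ell^3/(1+\omega^2)$. Parseval's identity along each row gives the first bound in (S3). The second follows from $\langle R_\pm^2\rangle\lesssim1/\Omega$. ∎

Put $E_k=(\xi_+(k)^2+\rho^2)^{1/2}$ and $S(q)=\langle(E_k+E_{k+q})^{-1}\rangle$. Writing $E=E_k$ and $E'=E_{k+q}$,

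$$S(0)-S(q)=\Big\langle\frac{(E-E')^2}{4EE'(E+E')}\Big\rangle\ge0 .\tag{S5}$$

**Lemma 2 (absence of nesting).** There is $\kappa\in(0,\frac12]$ such that, for every lattice momentum $q\ne0$,

$$S(0)-S(q)\gtrsim\Lambda^{-2},\qquad\Big\langle\frac1{EE'}\Big\rangle\lesssim\frac\ell\delta\Big(\frac\delta{|q|}\Big)^{\kappa}.$$

*Proof.* Write $\xi_+(k+q)-\xi_+(k)=|q|u_q(k)$ and $k'=k_x+k_0$. The functions $u_q$ lie in a compact set of nonzero linear combinations of $\cos k'$, $\sin k'$, $\cos k_y$ and $\sin k_y$.

No such combination vanishes on an arc of a level curve near the Fermi surface. By analyticity it would vanish on a whole component. Each component is symmetric under $k_y\to-k_y$, so the coefficient of $\sin k_y$ would be zero. On the curve, $\tilde t\cos k'+t_y\cos k_y$ is a nonzero constant. Eliminating $\cos k_y$ then forces the other coefficients to vanish.

By compactness, each $u_q$ has a constant sign and modulus $\gtrsim1$ on a disc of fixed radius centered on the Fermi surface. In this disc, select the momenta at which $\xi_+$ has the sign of $u_q$ and $\delta\le|\xi_+|\le2\delta$. They form a fraction $\gtrsim\delta$ of the grid and satisfy $E'-E\gtrsim|q|$. Then (S5) is $\gtrsim\min(1,|q|^2/\delta^2)\gtrsim\Lambda^{-2}$.

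Compactness also gives an integer $n_0\ge1$ such that, at each point of these curves, some arclength derivative of $u_q$ of order at most $n_0$ has modulus $\gtrsim1$. Van der Corput's sublevel estimate [14] states that $|u^{(n)}|\ge1$ on an interval implies $|\{|u|<s\}|\le C_ns^{1/n}$. Hence $\oint|u_q|^{-\kappa}\lesssim1$ for $\kappa=1/(2n_0)$.

Finally, use

$$\frac1{EE'}=\frac{1/E+1/E'}{E+E'},\qquad E+E'\gtrsim\delta^{1-\kappa}(|q||u_q|)^\kappa .$$

The two terms are related by $k\to k-q$, $q\to-q$. In the term with $1/E$, integrate first along the level curves and then across them. The region away from the Fermi surface contributes $O(1)$. This proves the second bound. ∎

We fix $\varepsilon=\kappa/40$.

### 2. Wires with uniform pairing

**Lemma 3.** Let $\Delta=\delta$ on the infinite plane. An infinite wire has a gap $\gtrsim\delta$. A half-infinite wire has exactly $\nu$ zero modes, all of one chirality, and the rest of its spectrum is $\gtrsim\delta$ away from zero.

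*Proof.* As in Refs. [9,10], we reduce the problem to the wire. For the infinite wire, $1-JA_h^{-1}J^\dagger$ is multiplication by a matrix $B(k_x)$. For a wire on $x\le0$, it is the compression of $B$ to $x\le0$, which is the Toeplitz operator $T(B)$. Define $B_0$ in the same way from $A_0$.

*The limiting symbol.* Put $p=(4\alpha/\delta)\tan(k_x/2)$ and $k_y=P\sqrt{\delta/t_y}$. By dominated convergence, uniformly for bounded $p$,

$$B_{ab}\to\mathcal B_{ab}(p)=\delta_{ab}-\sqrt{v_av_b}\int\frac{dP}{2\pi}\frac{e^{iP(\eta_a-\eta_b)}}{P^2+\mathcal M(p)},\qquad\mathcal M=m+(p-i)\sigma_y+\beta\sigma_z .$$

The eigenvalues of $\mathcal M$ are $z_\pm=m\pm\sqrt{(p-i)^2+\beta^2}$. For $\mathrm{Im}\,p\le0$, the radicand can be real only when it is at most $\beta^2-1<m^2$. So $z_\pm$ avoid $(-\infty,0]$. Therefore $\mathcal B$ is analytic in the closed lower half-plane, and it tends to 1 at infinity.

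Triangularizing $\mathcal M$ gives $\det\mathcal B=\mathfrak d(z_+)\mathfrak d(z_-)$, where

$$\mathfrak d(z)=\det\Big[\delta_{ab}-\sqrt{v_av_b}\,\frac{e^{-|\eta_a-\eta_b|\sqrt z}}{2\sqrt z}\Big].$$

This is the bound-state determinant of $\mathfrak h$. Its only zeros in the cut plane are simple zeros at the $e_j$. The zeros of $\det\mathcal B$ with $\mathrm{Im}\,p\le0$ are thus

$$p_j=i(1-s_j),\qquad s_j=\sqrt{\beta^2-(e_j-m)^2}>1 .$$

There are $\nu$ of them, counted with multiplicity, and none is real. The corresponding limit $\mathcal B_0$ of $B_0$ has no such zeros. Hence $\mathcal C=\mathcal B\mathcal B_0^{-1}$ is analytic in the lower half-plane, is invertible on the real line, and tends to 1 at infinity. Its determinant has $\nu$ zeros.

We claim that

$$\sup_{k_x}\|B-\mathcal CB_0\|\to0\qquad(\delta\to0).\tag{S6}$$

For $|p|\le P_0$ this follows from the convergence above. For $|p|>P_0$, (S2) and (S4) give $\|B-B_0\|\lesssim\delta/(\delta+|k_x|)\lesssim P_0^{-1}+\delta$. Also $B_0$ is bounded, and $\mathcal C-1$ is small for large $P_0$. This proves (S6).

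*Invertibility of $B_0$.* In the block $\sigma_y=+1$, the expectation of $B_0$ in a unit vector is $1-z$, with $z=\int d\mathfrak m(e)/(e-i\delta)$. The positive measure $\mathfrak m$ gives any interval $I$ a mass $\lesssim(\delta|I|)^{1/2}$. For a large constant $P_1$, the region $|e|>P_1\delta$ therefore contributes at most $1/4$ to $\mathrm{Re}\,z$. The remainder contributes at most $P_1\,\mathrm{Im}\,z$. Thus

$$\mathrm{Re}[(1+iP_1)B_0]\ge3/4$$

in this block. The other block obeys the same bound with $-i$. The bound survives compression, so $B_0$ and $T(B_0)$ have uniformly bounded inverses.

*Factorization.* Analyticity means that the convolution kernel of $\mathcal C$ is supported on $x\ge0$. Hence $T(\mathcal CB_0)=T(\mathcal C)T(B_0)$ and $T(\mathcal C)T(\mathcal C^{-1})=1$. By (S6), $T(B)$ has a uniformly bounded right inverse $T^{\rm r}$.

The Gohberg–Krein theorem [15] states that a Toeplitz operator with a continuous invertible matrix symbol is Fredholm, with index equal to minus the winding number of the determinant. Here the winding number has modulus $\nu$. Since $T(B)$ is onto, $\dim\ker T(B)=\nu$.

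The operator $A=A_h-J^\dagger J$ has the right inverse $A_h^{-1}+A_h^{-1}J^\dagger T^{\rm r}JA_h^{-1}$, whose norm is $\lesssim1/\delta$ by (S1). Its kernel is $A_h^{-1}J^\dagger\ker T(B)$, which has dimension $\nu$. This proves the claim for a wire on $x\le0$. Reflection in $x$ combined with $\sigma_z$ gives the opposite end. For the infinite wire, replace $T^{\rm r}$ by $B^{-1}$. ∎

We pass to the torus by standard localization arguments [16]. Choose a partition $\sum_j\chi_j^2=1$ with bounded overlaps, gradients $\lesssim1/D$, and supports of diameter at most $D/4$. For each end $n=1,\dots,2n_w$, one function $\chi_n$ equals 1 on a disc of radius $\gtrsim D$ around that end. On every support, $H(\delta)$ agrees with the host or with an operator of Lemma 3. Moreover,

$$\sum_j\|H\chi_j\phi\|^2\le2\|H\phi\|^2+CD^{-2}\|\phi\|^2 .$$

Hence $\|H\phi\|\gtrsim\delta\|\phi\|$ whenever $\phi$ is orthogonal to the $M$ cut-off planar zero modes $\chi_n\psi$.

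We also use the following **decay principle**. Suppose that $\|H\phi\|\ge c_1\delta\|\phi\|$ for all $\phi$ supported farther than $C_1/\delta$ from the ends. Then a normalized eigenvector $\psi$ with energy $|E|\le c_1\delta/4$ has weight $\lesssim e^{-c\delta d}$ beyond distance $d$.

To see this, take $\phi=\chi e^f\psi$. Here $\chi$ removes the ends on the scale $1/\delta$, and $f$ is $c'\delta$ times the distance to the ends, truncated at an arbitrary height. Only the hopping fails to commute with $\chi e^f$. So $\|(H-E)\phi\|\le Cc'\delta\|\phi\|+C\delta$, which bounds $\|\phi\|$ for small $c'$.

A partition on the scale $C_1/\delta$ verifies this hypothesis for the half-infinite wire. The vectors $\chi_n\psi$ are therefore almost orthonormal, and $\|H\chi_n\psi\|\lesssim\delta e^{-c\delta D}$. We conclude:

> **(U)** $H(\delta)$ has exactly $M$ levels of size $\lesssim\delta e^{-c\delta D}$, and all its other levels are $\gtrsim\delta$ in modulus. The projection $\Pi$ on the low levels is within $Ce^{-c\delta D}$ of the projection on the span of the $\chi_n\psi$.

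The separation into $M$ low levels and high levels persists for $H(\rho)$. We denote its low projection by $\Pi$ as well. We shall need a weighted resolvent bound, which follows from

$$G=G_h+G_hJ^\dagger\mathcal TJG_h,\qquad\mathcal T=\tau_z+\tau_zJGJ^\dagger\tau_z=\tau_z(1-JG_hJ^\dagger\tau_z)^{-1}.\tag{S7}$$

By (S1), $\|\mathcal T\|\le2$ for $\omega\ge\omega_1$, where $\omega_1$ is a large fixed multiple of $\delta$. Thus $G_1=(H-i\omega_1)^{-1}$ obeys $\|R^{-1/2}G_1R^{-1/2}\|\lesssim1$, where $R$ may be taken at $\omega=0$.

Let $|z|\lesssim\delta$ be at distance $\gtrsim\delta$ from the high levels. The spectral theorem gives $(1-\Pi)(H-z)^{-1}=G_1+G_1f_1(H)G_1$ and $\Pi=G_1f_2(H)G_1$, with $\|f_1(H)\|\lesssim\delta$ and $\|f_2(H)\|\lesssim\delta^2$. Consequently

$$\|R^{-1/2}(1-\Pi)(H-z)^{-1}R^{-1/2}\|\lesssim1,\qquad\|R^{-1/2}\Pi R^{-1/2}\|\lesssim\delta .\tag{S8}$$

### 3. The pairing field of a ground state

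Write $F=F_0+Z$, where $F_0$ is the functional (2) with $h=U=0$.

**Lemma 4.** For any $\Delta$, put $\rho=\|\Delta\|/L$, and let $\hat\Delta$ be the unitary Fourier transform. Then

$$F_0(\Delta)\ge F_0(\rho)+\sum_q|\hat\Delta_q|^2[S(0)-S(q)],\qquad F_0(\rho)-F_0(\delta)\gtrsim N(\rho-\delta)^2 .$$

*Proof.* The first inequality is trivial for $\rho=0$, so let $\rho>0$. The two $\sigma_y$ blocks have opposite spectra, and it suffices to treat $H_+$. Write $\mathrm{sgn}H_+=\begin{pmatrix}\Sigma_1&\Gamma\\\Gamma^\dagger&\Sigma_2\end{pmatrix}$. Then $\Sigma_1^2\le1-\Gamma\Gamma^\dagger$ and $\Sigma_2^2\le1-\Gamma^\dagger\Gamma$.

Use $\pm2\,\mathrm{Tr}\,\xi_+\Sigma_i\le\mathrm{Tr}(\xi_+^2/E)+\mathrm{Tr}(E\Sigma_i^2)$ and complete the square in $\Gamma$:

$$\begin{aligned}\mathrm{Tr}|H_+|&\le\mathrm{Tr}\Big(\frac{\xi_+^2}E+E\Big)+\sum_{k,k'}\Big[2|\Gamma_{kk'}||\Delta_{kk'}|-\frac{E_k+E_{k'}}2|\Gamma_{kk'}|^2\Big]\\&\le2\,\mathrm{Tr}E-2N\rho^2S(0)+2\sum_q|\hat\Delta_q|^2S(q).\end{aligned}$$

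This is the first inequality.

For the second, let $\bar E$ be $E$ at $\rho=\delta$. Equation (3) gives $F_0(\rho)-F_0(\delta)=N\langle(E-\bar E)^2/2\bar E\rangle$. A fraction $\gtrsim\delta$ of the momenta have $|\xi_+|\le\delta$, and there $|E-\bar E|\gtrsim|\rho-\delta|$. ∎

The next lemma is the central estimate. It does not require the deformation to be small compared with the gap.

**Lemma 5.** For $|\rho-\delta|\le c_0\delta$ and every complex $w$ with $\|w\|\le\delta^{-2}$,

$$Z(\rho)-Z(\rho+w)\le C\ell^4\Big[\delta^{1/2}\|w\|^2+\delta^{3/2}\Big|\sum_rw_r\Big|+(\delta\Lambda)^{1/2}\|w\|+\delta\Big].$$

*Proof.* Put $W=\mathrm{Re}\,w\,\tau_x+\mathrm{Im}\,w\,\tau_y$. Replace each $|H|$ by $(H^2+\delta^8)^{1/2}$, at a cost $O(N\delta^4)\le O(\delta)$. With $\omega=(s^2+\delta^8)^{1/2}$, we have for real $E$

$$\sqrt{E^2+\delta^8}=\delta^4+\frac2\pi\int_0^\infty\ln\frac{|E-i\omega|}\omega\,ds .$$

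Let $G_w$ be the resolvent at $h=U=0$ and pairing $\rho+w$. It obeys $\|G_w\|\le1/\omega$ for every $w$. Since $(1+G_0W)^{-1}=1-G_wW$, we obtain

$$Z(\rho)-Z(\rho+w)=\frac1{2\pi}\int_0^\infty\ln\big|\det[1+(G-G_0)(W-WG_wW)]\big|\,ds+O(\delta).\tag{S9}$$

For $\omega\ge\omega_1$ set $\mathcal T'=\mathcal T$. For $\omega<\omega_1$, define $\mathcal T'$ by replacing $G$ with $(1-\Pi)G$ in the first expression for $\mathcal T$ in (S7). By (S1) and (S8), $\|\mathcal T'\|\lesssim1$. The difference $\mathcal T-\mathcal T'$ has rank at most $M$.

Take the polar decomposition $G_h-G_0=\mathcal U|G_h-G_0|$, and define a row and a column of operators:

$$Q_1=\big(\mathcal U|G_h-G_0|^{1/2},\ G_hJ^\dagger\mathcal T'\big),\qquad Q_2=\begin{pmatrix}|G_h-G_0|^{1/2}\\JG_h\end{pmatrix}.$$

Lemma 1 gives $\|Q_i\|^2\lesssim1/\Omega$ and

$$\|1_rQ_1\|_2^2+\|Q_21_r\|_2^2\lesssim b(\omega):=\delta\ell\,\Omega^{-1/2}+\frac{\delta^{1/2}\ell^3}{1+\omega^2}.$$

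By cyclicity, the determinant in (S9) equals $\det(1+O_1+O_2+O_3)$, where

$$O_1=Q_2WQ_1,\qquad O_2=-Q_2WG_wWQ_1 .$$

The operator $O_3$ comes from $\mathcal T-\mathcal T'$. It has rank at most $M$ and vanishes for $\omega\ge\omega_1$. All three operators have norm at most $\delta^{-C}$.

Adding $O_3$ shifts the index of the ordered singular values by at most $M$. Using $\ln x\le x-1\le(x^2-1)/2$ and the triangle inequality for the trace norm, we find

$$\begin{aligned}\ln|\det|&\le\mathrm{Tr}(|1+O_1+O_2|-1)+C\ell\,1_{\omega<\omega_1}\\&\le\mathrm{Re}\,\mathrm{Tr}O_1+\tfrac12\|O_1\|_2^2+\|O_2\|_1+C\ell\,1_{\omega<\omega_1}.\end{aligned}$$

The last term integrates to $O(\delta\ell)$. The two middle terms are $\lesssim b(\omega)\|w\|^2/\omega$, and they integrate to $O(\ell^4\delta^{1/2}\|w\|^2)$. It remains to bound

$$\mathrm{Tr}O_1=\mathrm{Tr}[(G_h-G_0)W]+\mathrm{Tr}[G_hJ^\dagger\mathcal T'JG_hW].$$

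In the first trace, write $G_h-G_0=-hG_0\sigma_zG_0-hG_0\sigma_z(G_h-G_0)$. The first summand anticommutes with $\sigma_y$ and contributes nothing. By translation invariance and (S2), the second contributes $\lesssim\delta^2\ell\,\Omega^{-3/2}|\sum_rw_r|$. Its integral is $\lesssim\ell\delta^{3/2}|\sum_rw_r|$.

By (S3), the second trace is at most

$$C\|G_hJ^\dagger\|_2\|JG_hW\|_2\lesssim\ell^{3/2}(\Lambda/\Omega)^{1/2}\|w\| .$$

For $\omega\ge\omega_1$ we gain a further factor $\delta/\Omega$. Conjugation by $\tau_z$ reverses both $\rho$ and $W$, so the trace is half the difference of its values at $\rho$ and $-\rho$. The difference

$$G_h(\rho)-G_h(-\rho)=-2\rho\,G_h(\rho)\tau_xG_h(-\rho)$$

has symbol $\lesssim(\delta/\Omega)(R_++R_-)$. By (S7), the difference of the two $\mathcal T$'s has norm $\lesssim\delta/\Omega$. Telescoping the product gives the extra factor. The integral of the second trace over all $s$ is therefore $\lesssim\ell^{3/2}(\delta\Lambda)^{1/2}\|w\|$. ∎

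**Proof of Theorem 2(a).** Let $\Delta$ be a ground state and $\rho=\|\Delta\|/L$. The inequality $F(\Delta)\le F(0)$ gives $\|\Delta\|^2/|g|\le\sum_r|\Delta_r|$. Hence $\|\Delta\|\le|g|L$, which ensures the norm hypothesis of Lemma 5.

First compare $\Delta$ with the constant $\delta$. Lemmas 4 and 5, with $\|\Delta-\delta\|\le L(\rho+\delta)$, give

$$N(\rho-\delta)^2\lesssim F_0(\Delta)-F_0(\delta)\le Z(\delta)-Z(\Delta)\lesssim\ell^4\delta^{1/2}N(\rho+\delta)^2 .$$

Thus $|\rho-\delta|\lesssim\ell^2\delta^{5/4}$.

Now rotate the phase so that the mean $\bar\Delta$ is nonnegative, and put $w=\Delta-\rho$. Then

$$\|w\|^2=2\rho\Big|\sum_rw_r\Big|,\qquad\sum_{q\ne0}|\hat\Delta_q|^2=N(\rho^2-\bar\Delta^2)\ge\tfrac12\|w\|^2 .$$

Comparing $\Delta$ with the constant $\rho$, Lemmas 2, 4 and 5 give

$$\Lambda^{-2}\|w\|^2\lesssim\ell^4\big[\delta^{1/2}\|w\|^2+(\delta\Lambda)^{1/2}\|w\|+\delta\big].$$

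The first term on the right is absorbed, since $\ell^4\Lambda^2\delta^{1/2}\to0$. It follows that $\|w\|\lesssim\ell^4\Lambda^{5/2}\delta^{1/2}$, and hence $\|w\|\le\delta^{1/2-3\varepsilon}$ for small $\delta$. ∎

### 4. The spectrum of a ground state

**Proof of Theorem 2(b) and (c).** Let $H_*=H(\Delta)$, and take $R$ at $\omega=0$. Split $w=\Delta-\rho$ into Fourier components with $|q|\le\delta^{3/4}$ and $|q|>\delta^{3/4}$.

The first part has supremum $\lesssim\delta^{3/4}\|w\|$. For the second part, Lemma 2 gives $\|R^{1/2}W_>R^{1/2}\|_2^2\lesssim\ell\,\delta^{-1+\kappa/4}\|w\|^2$. Including the constant $\rho-\delta$, part (a) yields

$$\|R^{1/2}[H_*-H(\delta)]R^{1/2}\|\lesssim\delta^{1/5}+\delta^{1/4-3\varepsilon}+\ell^{1/2}\delta^{\kappa/8-3\varepsilon}\lesssim\delta^\varepsilon .$$

By (U) and (S8), $\|R^{-1/2}(H(\delta)-z)^{-1}R^{-1/2}\|\lesssim\delta/|z|$ for $C\delta e^{-c\delta D}\le|z|\le c\delta$. The resolvent series for $H_*$ therefore converges in the annulus

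$$C\delta(\delta^\varepsilon+e^{-c\delta D})\le|z|\le c\delta .$$

Integrating around its outer circle gives $\|\Pi_*-\Pi\|\lesssim\delta^\varepsilon$, where $\Pi_*$ is the low projection of $H_*$ and $\Pi$ is that of $H(\delta)$. This proves the level count and the bound on $E_s$ in (b).

If $\phi$ is supported farther than a large multiple of $1/\delta$ from the ends, then $\|\Pi_*\phi\|\le\|\phi\|/2$. Hence $\|H_*\phi\|\gtrsim\delta\|\phi\|$, and the decay principle gives the exponential localization.

On the range of $\Pi_*$, consider $\hat n=\Pi_*(\sum_nn\chi_n)\Pi_*$. By (U), its eigenvalues form clusters near the integers $n$. Cluster $n$ has $\nu_i$ members when $n$ is an end of wire $i$, and its eigenspace is close to the span of the $\chi_n\psi$. Since $\hat n$ commutes with $\Xi$, its eigenvectors can be chosen to be MFs. This completes (b).

For two such eigenvectors $\gamma,\gamma'$, with eigenvalues $x,x'$ in different clusters,

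$$|(x'-x)\langle\gamma,H_*\gamma'\rangle|=\Big|\Big\langle\gamma,\Big[H_*,\sum_nn\chi_n\Big]\gamma'\Big\rangle\Big|\lesssim\delta e^{-c\delta D}.\tag{S10}$$

The bound holds because the commutator is supported at distance $\gtrsim D$ from all ends. Particle-hole symmetry gives $\langle\gamma,H_*\gamma\rangle=0$. If all $\nu_i\le1$, these are all the matrix elements of $H_*\Pi_*$, which proves (c). ∎

### 5. Two MFs at one end

**Proof of Theorem 2(d).** We first show that a local change of phase couples two MFs at the same end. Let $\varphi_1,\varphi_2$ be real eigenfunctions of $\mathfrak h$ counted in (7). With $X=\delta x/2\alpha$, the functions

$$\Psi_j=e^{(s_j-1)X}\varphi_j(Y)\zeta_j,\qquad\zeta_j=\begin{pmatrix}\sqrt{\beta-m+e_j}\\\sqrt{\beta+m-e_j}\end{pmatrix},$$

solve $[\mathfrak h+\mathcal M(-i\partial_X)]\Psi_j=0$. Since $e_1\ne e_2$, the real spinors $\zeta_1,\zeta_2$ are not parallel. Thus $\zeta_1^\dagger\sigma_y\zeta_2\ne0$.

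Let $f_j(x)=(\delta/2\alpha)^{1/2}\,(\sqrt{v_a}\,\Psi_j(X,\eta_a))_a$ for $x\le0$. The kernel of $\mathcal B$ is one-sided, so $T(\mathcal B)$ acts on this exponential by evaluating $\mathcal B$ at a point that tends to $p_j$. Hence $T(\mathcal B)f_j\to0$. The transform of $f_j$ is concentrated at bounded $p$, where $B\to\mathcal B$, so also $T(B)f_j\to0$. The bounded right inverse then puts $f_j$ within $o(1)$ of $\ker T(B)$.

Apply the uniformly bounded map $\delta^{1/2}A_h^{-1}J^\dagger$ to the nearby kernel vectors. This gives planar zero modes $\psi_1,\psi_2$ of bounded norm. By dominated convergence in $(p,P)$, their rescalings converge in $L^2$. On $X\le0$ the limits are nonzero multiples of $\Psi_1,\Psi_2$, because $(P^2+\mathcal M)^{-1}$ also has a one-sided kernel.

Let $\vartheta$ be the indicator of a fixed rectangle in $(X,Y)$, with $X<0$, on which $\varphi_1\varphi_2$ does not vanish. Put $\Phi=\vartheta\tau_y$. On these zero modes $\tau_y=-\sigma_y$, so $\langle\psi_1,\Phi\psi_2\rangle$ has a nonzero limit. By (U) and $\|\Pi_*-\Pi\|\lesssim\delta^\varepsilon$,

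$$\|\Pi_*\Phi\Pi_*\|_1\ge c_2>0,\qquad\|\vartheta\|^2\lesssim\delta^{-3/2}.$$

We now use minimality, in the spirit of the theorem that Hartree–Fock minimizers have no unfilled shells [17]. Discarding the blocks between $\Pi_*$ and $1-\Pi_*$ cannot increase a trace norm. With the triangle inequality, this gives for $s>0$

$$\mathrm{Tr}|H_*+s\Phi|+\mathrm{Tr}|H_*-s\Phi|\ge2\,\mathrm{Tr}|H_*|-2ME_s+2sc_2 .$$

Therefore

$$0\le F(\Delta+is\vartheta)+F(\Delta-is\vartheta)-2F(\Delta)\le\frac{2s^2\|\vartheta\|^2}{|g|}-\frac{sc_2}2+\frac{ME_s}2 .$$

The choice $s=c_2|g|/(8\|\vartheta\|^2)$ yields

$$ME_s\ge\frac{c_2^2|g|}{16\|\vartheta\|^2}\gtrsim|g|\delta^{3/2}.$$

Finally, suppose that a global phase makes $\Delta$ real. Since $\bar\Delta>0$ by (a), $\Delta$ is real in our gauge. The chirality then anticommutes with $H_*$ and commutes with $\hat n$. By Lemma 3 it is close to $\pm1$ on each cluster, and hence equal to $\pm1$ there. All matrix elements of $H_*$ within a cluster vanish, and (S10) gives $E_s\lesssim\delta e^{-c\delta D}$. For $\delta D\ge\ell^2$ this contradicts $E_s\gtrsim|g|\delta^{3/2}$. ∎
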